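# Extreme values of the time-filtered curvature and torsion of particle trajectories in turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact tails of the curvature and torsion of a Lagrangian trajectory averaged over a time window $\Delta$. The velocity is assumed stationary, smooth and non-degenerate, but neither Gaussian nor independent of the acceleration. The filtered curvature exceeds $K$ with probability asymptotic to $4\pi J/(\Delta K^2)$, and the filtered torsion with probability asymptotic to $2\pi^6Q\ln K/(\Delta^3K^4)$, where $J$ and $Q$ are explicit single-time averages. A velocity cutoff at the centre of the window leaves the curvature exponent unchanged. A cutoff throughout the window truncates the power law, and we compute the crossover function. We also obtain the joint limit laws of the two quantities, which differ from the proportionality expected for helices.

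## 1. Introduction

The bending and twisting of fluid particle paths carry information on the structures that control turbulent transport. For a particle with velocity $\mathbf u$, acceleration $\mathbf a=\dot{\mathbf u}$ and jerk $\mathbf j=\dot{\mathbf a}$, the curvature and the absolute torsion are
$$
\kappa=\frac{w}{u^3},\qquad \theta=\frac{|\mathbf w\cdot\mathbf j|}{w^2},\qquad \mathbf w=\mathbf u\times\mathbf a ,
$$
where plain letters denote magnitudes. Their probability densities have tails $\kappa^{-5/2}$ and $\theta^{-3}$ in many flows [1–5]. Xu *et al.* [2] traced the curvature tail to flow reversals, where $u$ nearly vanishes, and solved a Gaussian model. Hengster *et al.* [6] recently included intermittency by using the Gaussian subensembles of Bentkamp *et al.* [7]. These theories describe instantaneous values.

To suppress reversals and expose vortex filaments, one averages in time [2,3,5]:
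$$
\kappa_\Delta=\frac1\Delta\int_I\kappa\,dt,\qquad \theta_\Delta=\frac1\Delta\int_I\theta\,dt,\qquad I=[-\Delta/2,\Delta/2].
$$
In the data of [3,5] this has little effect on large curvatures, although it depletes large torsions [5]. Scagliarini [3] therefore added a cutoff $u^2>\Lambda$ and fitted the resulting tail with a multifractal formula that decays faster than any power. That formula is built from single-time quantities and does not contain $\Delta$. We know of no derivation of the tail of either filtered quantity.

This work has two aims. The first is to derive the tail of $\kappa_\Delta$, with its amplitude, and to determine what a cutoff does to it. The second is to derive the tail of $\theta_\Delta$ and the joint law of the extremes.

Section 2 states the hypotheses and treats the curvature. Section 3 treats the torsion and the joint statistics, and Section 4 concludes.

## 2. Curvature statistics

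Fix units and write $Z=(\mathbf u,\mathbf a,\mathbf j)$. We assume the following.

- **(H1)** The process $\mathbf u(t)$ is strictly stationary with $C^\infty$ paths. It and each of its derivatives have finite moments of all orders.
- **(H2)** $Z(0)$ has a continuous density $p$ that decays faster than any power.
- **(H3)** For some $\gamma\ge0$ and all $0<t\le\Delta+2$, the pair $(\mathbf u(0),\mathbf u(t))$ has a density bounded by $Ct^{-\gamma}$.

The flow enters the two tails through the constants
$$
J=\int a\,p(\mathbf 0,\mathbf a,\mathbf j)\,d^3a\,d^3j,\qquad Q=\int j^2\,p(\mathbf 0,\mathbf 0,\mathbf j)\,d^3j , \tag{1}
$$
which we assume positive. Thus $J$ is the velocity density at the origin times $\langle a\mid\mathbf u=\mathbf 0\rangle$.

Call an event $E$ *regular* if, for almost every $t\in I$, the measure $P(E,\,Z(t)\in dz)$ has a continuous density $p_E(t,z)$. Define $J_E(t)$ by (1) with $p_E$ in place of $p$.

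Two classes of examples are useful. Let $\mathbf U$ be a centred stationary Gaussian process with independent, identically distributed components, whose spectral density has all moments finite.

**(A) Gaussian subensembles**, in the spirit of [6,7]. Take $\mathbf u(t)=\sigma\mathbf U(t/T)$. Here $\sigma,T>0$ are independent of $\mathbf U$ and have finite moments of all positive and negative orders, as log-normal variables do. In terms of the single-component standard deviations in each subensemble, Gaussian integration gives
$$
J=\frac1{\pi^2}\Big\langle\frac{\sigma_a}{\sigma_u^3}\Big\rangle,\qquad Q=\frac{3}{(2\pi)^3}\Big\langle\frac{\sigma_j^2-\sigma_a^4/\sigma_u^2}{\sigma_u^3\sigma_a^3}\Big\rangle .
$$

**(B) Randomly swept flows.** Take $\mathbf u=\mathbf u'+\mathbf U$, where $\mathbf u'$ satisfies (H1) and $\mathbf U$ is independent of it and arbitrarily weak. If $\mathbf u'$ is a tracer velocity in a Navier–Stokes flow $\mathbf v$, then $\mathbf u$ is a tracer velocity in $\mathbf U+\mathbf v(\mathbf x-\int_0^t\mathbf U,t)$. This field solves the same equations with the translated force plus $\dot{\mathbf U}$.

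The functions $1,\omega,\omega^2,e^{i\omega t}$ are linearly independent on any set of positive measure when $t\neq0$. Hence $(\mathbf U(0),\dot{\mathbf U}(0),\ddot{\mathbf U}(0),\mathbf U(t))$ is non-degenerate. Moreover, the density of $(\mathbf U(0),\mathbf U(t))$ is at most $C(1+|t|^{-3})$. Conditioning on $(\sigma,T)$ or on $\mathbf u'$ and using dominated convergence verifies (H1)–(H3) in both classes. It also shows that $E_\Lambda=\{u(0)^2>\Lambda\}$ is regular, with $J_{E_\Lambda}(t)>0$.

### 2.1. Flow reversals and their frequency

Let $I^+$ be the set of times within distance 1 of $I$. By (H2), $\mathbf u\cdot\mathbf a$ has a bounded density. Bulinskaya's lemma [8] says that a $C^1$ process with bounded one-time densities almost surely has only simple zeros. So
$$
D=\frac{d}{dt}(\mathbf u\cdot\mathbf a)=a^2+\mathbf u\cdot\mathbf j
$$
is nonzero at every critical point of the speed.

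For given $\mathbf u$, the condition $w<\delta$ confines $\mathbf a$ to a cylinder of radius $\delta/u$. Hence $P(w(0)<\delta)\le C\delta^2$. A time grid of spacing $\delta/R$ then gives, for $\delta\le1\le R$,
$$
P\big(\min_{I^+}w<\delta,\ \max_{I^+}|\dot{\mathbf w}|\le R\big)\le CR\delta . \tag{2}
$$
In particular $\mathbf w$, $\mathbf u$ and $\mathbf a$ almost surely never vanish.

We use a large parameter $L$, eventually equal to $\Delta K$, and the scales
$$
\ell=L^{0.99},\qquad h=L^{-c},\qquad M=h^{-1/4}.
$$
Here $c>0$ is fixed and as small as we wish, with $c(\gamma+1)\le10^{-3}$. Constants never depend on $L$.

The zero count in the next lemma follows an argument of Nualart and Wschebor [9].

**Lemma 1.** *There are a constant $C_0\ge1$ and events $G_L$, with $P(G_L^c)=O(L^{-5})$, on which the following hold inside $I^+$.*

1. *The quantities $u,a,j,|d\mathbf j/dt|$ are at most $M$.*
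2. *On any interval of length at most $4h$, the number of zeros of $\mathbf u\cdot\mathbf a$ and the integrals $\int\kappa u\,dt$ and $\int\theta u\,dt$ are at most $C_0$.*
3. *Every interval of length $h$ contains a time with $u\ge1/\ell$.*

*The three quantities in item 2, taken over all of $I^+$, have finite moments of all orders.*

*Proof.* Fix a large integer $k$ and put $\delta=h^{k/4}$. Divide $I^+$ into cells of length between $h/4$ and $h/2$.

By (H1) and the Sobolev inequality, the maximum over $I^+$ of any derivative of $\mathbf u$ has all moments finite. So the derivatives of order at most $k+1$ are bounded by $M$, except with probability smaller than any power of $1/L$. By (2) and the bounded density of $\mathbf u\cdot\mathbf a$, outside a further event of probability $O(\delta/h)$ we have $w\ge\delta$ throughout, and $|\mathbf u\cdot\mathbf a|\ge\delta$ at all cell endpoints.

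If $\mathbf u\cdot\mathbf a$ had $k$ zeros in a cell, Rolle's theorem would bound it there by $2^kM^2h^k<\delta$. This proves the zero count.

Since $\dot{\mathbf w}=\mathbf u\times\mathbf j$, the quantities $\kappa u$ and $\theta u$ equal $|\mathbf v\times\dot{\mathbf v}|/v^2$ for $\mathbf v=\mathbf u$ and $\mathbf v=\mathbf w$ respectively. This is the speed of $\mathbf v/v$ on the unit sphere. In both cases $v\ge\delta/M$.

Replacing $\mathbf v$ on a cell by its Taylor polynomial $\mathbf P$ of degree $k-1$ changes this speed by $O(M^6h^{k-1}\delta^{-2})=o(1)$. By Crofton's formula [10], the length of a spherical curve is $\pi$ times its mean number of intersections with a great circle. The curve $\mathbf P/|\mathbf P|$ therefore has length at most $\pi(k-1)$, and item 2 follows.

Taking $k$ large makes the failure probability $O(L^{-N})$ for any prescribed $N$. Outside the failure event the totals over $I^+$ are at most $C_NL^c$. This proves the moment statement.

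Finally, if item 3 fails then $u<1/\ell$ on a whole cell. For large $k$ the Taylor polynomial of $\mathbf u$ is at most $2/\ell$ there. Equivalence of norms on polynomials gives $|Z|\le C/(\ell h^2)$ at an endpoint. This has probability $O(h^{-1}(\ell h^2)^{-9})=O(L^{-5})$. ∎

On $G_L$, the components of $\{u<1/\ell\}$ that meet $I$ have length at most $h$. Cut them at the local maxima of $u$ and call the pieces *wells*. There are $O(1/h)$ wells, and
$$
\int_{I\setminus\text{wells}}(\kappa+\theta)\,dt\le C\ell/h=o(L). \tag{3}
$$

Each well has one minimum of $u$, its *centre*, and $u$ is monotone on either side of it. By item 2, the part of a well beyond a time $t_1$, going away from the centre, contributes at most $C_0/u(t_1)$ to $\int\kappa\,dt$ or $\int\theta\,dt$. We call this the *monotonicity bound*.

The *mark* of a critical point of the speed is the value $(\mathbf b,\mathbf a,\mathbf j)$ of $Z$ there, so that $\mathbf b\perp\mathbf a$. When discussing one such point we measure time from it, write $\mathbf a(t),\mathbf j(t)$ for the running values, and put $g=1+j$. Since $Mh\le1$, for $|t|\le h$ we have
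$$
j(t)\le g,\qquad|\mathbf a(t)-\mathbf a|\le g|t|,\qquad|\mathbf u(t)-\mathbf b-\mathbf at|\le gt^2/2 . \tag{4}
$$
If $bg\le a^2/4$, it follows that
$$
D(t)\ge\tfrac9{16}a^2-bg-\tfrac9{32}a^2>0\qquad\text{for }|t|\le\min\{h,\,a/(4g)\}. \tag{5}
$$
This range therefore contains no other critical point.

Marks are counted by a Rice formula [8]; the extrema of the speed of a Gaussian process were studied in [11]. We prove the version we need.

**Lemma 2.** *Let $E$ be regular, $I'\subset I$ an interval and $B$ a Borel set of marks. The number $N$ of critical points in $I'$ with mark in $B$ satisfies*
$$
\langle 1_EN\rangle=\int_{I'}dt\int d^3a\,d^3j\int_{\mathbf a^\perp}d^2b\;1_B\,\frac{|a^2+\mathbf b\cdot\mathbf j|}{a}\,p_E(t,\mathbf b,\mathbf a,\mathbf j). \tag{6}
$$
*If $E$ is the sure event, $I'$ may be any bounded interval.*

*Proof.* Let $\chi\ge0$ be continuous with compact support in $\{a\ne0,\ D\ne0\}$. Let $N(y)$ be the sum of $\chi(Z(t))$ over the roots of $\mathbf u\cdot\mathbf a=y$ in $I'$. For any test function $\psi$,
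$$
\int\psi(y)N(y)\,dy=\int_{I'}\psi(\mathbf u\cdot\mathbf a)\,|D|\,\chi(Z)\,dt .
$$
Average on $E$ and use $d^3u=d^2b\,dy/a$. This gives the analogue of (6) on the plane $\mathbf u\cdot\mathbf a=y$, for almost every $y$. Its right side is continuous in $y$.

By the implicit function theorem, $N(y)$ is almost surely continuous at $0$. The counted roots have $|D|$ bounded below, so their spacing gives $N(y)\le C(1+\max|\dot D|)$, which is integrable. The identity therefore holds at $y=0$, and it extends from continuous $\chi$ to Borel sets. Marks with $a=0$ or $D=0$ contribute to neither side. ∎

The last lemma of this subsection shows that separated reversals are rare.

**Lemma 3.** *Let $v_1,v_2\le L^{-1/4}$. The probability that $G_L$ holds and that $u(t_i)\le v_i$ at two times more than $h$ apart, both within $h$ of $I$, is at most $CL^{0.001}(v_1v_2)^{1.9}$.*

*Proof.* Since $u^{-2.9}$ is locally integrable in $\mathbb R^3$, (H2) and (H3) give
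$$
\langle V\rangle\le Ch^{-\gamma},\qquad V=\iint_{t,t'\in I^+,\ |t-t'|\ge h/2}u(t)^{-2.9}u(t')^{-2.9}\,dt\,dt'. \tag{7}
$$
On the event in question, $u\le2v_i$ for $|t-t_i|\le v_i/M$, and $v_i/M\le h/4$. Hence $V\ge(v_1v_2)^{-1.9}/(CM^2)$. Apply Markov's inequality. ∎

### 2.2. Time-filtered curvature

Consider a well with $bg/a^2\to0$ and $\ell b\to0$, and put $t=bs/a$. By (4) and (5), every bounded range of $s$ eventually lies in the well. On such a range, with hats denoting unit vectors,
$$
\frac{\mathbf u(t)}b=\hat{\mathbf b}+s\hat{\mathbf a}+o(1),\qquad\kappa u\,dt=\frac{1+o(1)}{1+s^2}\,ds . \tag{8}
$$
The monotonicity bound shows that $|s|>S$ contributes $O(1/(Sb))$ to $\int\kappa\,dt$. Hence
$$
\int_{\text{well}}\kappa\,dt=\frac{2+o(1)}b . \tag{9}
$$
The acceleration drops out of (9). It enters only through the rate at which wells occur.

To cover the cutoffs at the same time, we allow a weight depending on the speed. Let $f\ge0$ have finitely many discontinuities and satisfy $f(r)\le r^{-\mu}$ for some $\mu>0$. Put
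$$
Y_L=\int_If(Lu)\,\kappa u\,dt,\qquad F(\rho)=\int_{-\infty}^\infty f\big(\rho\sqrt{1+s^2}\big)\frac{ds}{1+s^2}.
$$

**Proposition 1.** *Suppose $\{F=1\}$ has measure zero. For regular $E$ and $\rho_0\ge0$,*
$$
\lim_{L\to\infty}L^2P\big(E,\ Y_L>1,\ L\min_Iu>\rho_0\big)=\int_IJ_E(t)\,dt\int_{\rho_0}^\infty1_{\{F(\rho)>1\}}\,2\pi\rho\,d\rho . \tag{10}
$$

*Proof.* Take $c<\mu/100$. On $G_L$, times outside the wells contribute $O(L^{c-\mu/100})=o(1)$ to $Y_L$.

By Lemmas 1 and 3, we may discard an event of probability $O(L^{-3.7})$ and assume that $G_L$ holds and that all centres lie within $h$ of each other. There are then at most $C_0$ wells, each contributing at most $C_0(Lb)^{-\mu}$. So $Y_L>1$ requires a well with $Lb\le R$, for a constant $R$. Enlarge $R$ so that $F<1$ beyond it.

Let $I^-$ be the set of points of $I$ more than $h$ from its endpoints. For small $\delta>0$, let
$$
B_\delta=\{\delta\le Lb\le R,\ \ \delta\le a\le1/\delta,\ \ j\le1/\delta\}.
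$$
Let $N_0$ count the wells with $Lb\le R$ whose centre is outside $I^-$ or whose mark is outside $B_\delta$. By (6) and (H2), $\limsup L^2\langle N_0\rangle$ tends to zero with $\delta$.

By (5), a critical point in $I^-$ with mark in $B_\delta$ is the centre of a well, and there is no other well. Thus $\min_Iu=b$. The part of the well with $|s|>S$ contributes at most $C(\delta S)^{-\mu}$ to $Y_L$. By (8) and dominated convergence, $Y_L=F(Lb)+o(1)$. The error is uniform, as one sees along subsequences on which $Lb$ converges.

Let $N_\pm$ count the critical points in $I^-$ with mark in $B_\delta$, $Lb>\rho_0$ and $F(Lb)>1\pm\delta$. Outside the discarded event, for large $L$,
$$
N_+\le1_{\{Y_L>1,\ L\min_I u>\rho_0\}}\le N_-+N_0 .
$$
The number of critical points has all moments finite. By Hölder's inequality, the discarded event contributes $o(L^{-2})$ to the means of $N_\pm$.

Now substitute $\mathbf b=\boldsymbol\rho/L$ in (6). This produces a factor $L^{-2}$, and the weight converges boundedly to $a\,p_E(t,\mathbf 0,\mathbf a,\mathbf j)$. Letting $\delta\to0$ gives (10). ∎

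For $f(r)=1/r$ and $L=\Delta K$ we have $Y_L=\kappa_\Delta/K$ and $F=2/\rho$. This gives the first main result.

**Theorem 1.** *Under (H1)–(H3), as $K\to\infty$,*
$$
P(\kappa_\Delta>K)\sim\frac{4\pi J}{\Delta K^2}. \tag{11}
$$
*In particular, $\kappa_\Delta$ has infinite variance, however long the window.*

If the density of $\kappa_\Delta$ is eventually monotone, it therefore decays as $8\pi J\Delta^{-1}\kappa_\Delta^{-3}$. Filtering moves the slope only from $-5/2$ to $-3$, and lengthening the window only lowers the amplitude.

The theorem concerns the time integral. An average over $n$ samples exceeds $K$ with probability between $P(\kappa>nK)$ and $nP(\kappa>K)$, so it ultimately keeps the instantaneous exponent. To observe (11), the sampling must resolve the passage time $b/a\approx2/(a\Delta K)$.

### 2.3. Velocity cutoff and vortex identification

The condition $u^2>\Lambda$ can be imposed at the centre of the window, on the whole window, or inside the integral. Put
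$$
K_\Lambda=\frac2{\Delta\sqrt\Lambda},\qquad\kappa_\Delta^\Lambda=\frac1\Delta\int_I\kappa\,1_{\{u^2>\Lambda\}}\,dt .
$$

**Theorem 2.** *Assume (H1)–(H3).*

*(a) If $\Lambda$ is fixed and $E_\Lambda=\{u(0)^2>\Lambda\}$ is regular with positive probability, then*
$$
\lim_{K\to\infty}K^2P(\kappa_\Delta>K\mid E_\Lambda)=\frac{4\pi}{\Delta^2P(E_\Lambda)}\int_IJ_{E_\Lambda}(t)\,dt .
$$
*In classes (A) and (B) this limit is positive for every $\Lambda$.*

*(b) If $\Lambda\to0$ and $K=xK_\Lambda$ with $x>0$ fixed, then*
$$
\frac{P(\kappa_\Delta>K\mid\min_Iu^2>\Lambda)}{P(\kappa_\Delta>K)}\to(1-x^2)_+,\qquad
\frac{P(\kappa^\Lambda_\Delta>K)}{P(\kappa_\Delta>K)}\to\Big(1-\frac{4x^4}{(1+x^2)^2}\Big)_+ .
$$

*(c) For fixed $\Lambda>0$, both numerators in (b) decay faster than any power of $K$.*

*Proof.* Part (a) is (10) with $f=1/r$ and $E=E_\Lambda$.

In part (b), $L\sqrt\Lambda=2x$. The first limit follows by taking $\rho_0=2x$, since $P(\min_Iu^2>\Lambda)\to1$.

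For the second limit take $f(r)=r^{-1}1_{\{r>2x\}}$. Then $F=2/\rho$ for $\rho\ge2x$, and $F=x^{-1}\tan(\psi/2)$ for $\rho=2x\sin\psi$ with $0<\psi\le\pi/2$. The set $\{F>1\}$ is empty if $x\ge1$. Otherwise it is the interval $4x^2/(1+x^2)<\rho<2$, and (10) gives the limit.

For part (c), both variables are bounded by $(\Delta\sqrt\Lambda)^{-1}\int_I\kappa u\,dt$. This has all moments finite by Lemma 1. ∎

A single-time cutoff thus misses reversals elsewhere in the window. Whenever the limit in (a) is positive, the multifractal formula of [3] cannot be the asymptotic tail for that cutoff.

The other two cutoffs create a knee at $K_\Lambda$, even for a Gaussian signal with no vortices. The parameters of [3] are $Re_\lambda=284$, $\Delta=10\tau_\eta$ and $\Lambda=0.02u_{rms}^2$, where $\eta$ and $\tau_\eta$ denote the Kolmogorov scales. The single-component relation $u_{rms}^2=Re_\lambda\eta^2/(\sqrt{15}\,\tau_\eta^2)$ gives $K_\Lambda\eta\approx0.17$. If $u_{rms}$ refers to the full speed, $K_\Lambda\eta\approx0.10$. The change of slope used in [3] to estimate a filament radius occurs at $\kappa_\Delta\eta\approx0.1$.

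This proximity does not prove that the observed knee is produced by the cutoff. That cutoff is not asymptotically small, and [3] reports little sensitivity to increasing it. The dependence $K_\Lambda\propto\Delta^{-1}\Lambda^{-1/2}$ at smaller $\Lambda$ provides a test.

Reversals can also be tamed without a threshold. For $0\le m<1$, the choice $f=r^{m-1}$ in (10) gives
$$
P\Big(\int_I\kappa u^m\,dt>y\Big)\sim\pi J\Delta\Big(\frac{c_m}y\Big)^{2/(1-m)},\qquad c_m=\frac{\sqrt\pi\,\Gamma(1-m/2)}{\Gamma((3-m)/2)} .
$$
For $m=1$ all moments are finite. Integration in arc length is therefore the weakest power weighting that removes the algebraic tail.

## 3. Joint statistics of curvature and torsion

The linear approximation (8) is planar, so the torsion of a reversal comes from the jerk. Let $\mathbf j_\perp$ be the part of $\mathbf j$ normal to $\mathbf a$, and let $\varphi\in[0,\pi]$ be the angle between $\mathbf b$ and $\mathbf j_\perp$. Call a mark *$\delta$-generic* if $j\le1/\delta$, $j_\perp\ge\delta$ and $\sin\varphi\ge\delta$.

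**Lemma 4.** *On $G_L$, measure time from the centre of a well. Let $W\subset[-h,h]$ be an interval containing $0$, with $u$ monotone on each side of $0$, and put $X=\int_W\theta\,dt$. Then, with $C_1=1+10C_0$,*
$$
X\le C_1\min\Big\{\frac1b,\ \frac1a\sqrt{\frac gb}\Big\}. \tag{12}
$$
*Suppose further that $L\to\infty$ along $\delta$-generic marks with $b/a^2\to0$, and that $W$ eventually contains $|t|\le S\sqrt b$ for every $S$. Then*
$$
X=(1+o(1))X_*,\qquad X_*=\frac\pi a\sqrt{\frac{2j_\perp}b}\,\cos\frac\varphi2 . \tag{13}
$$

*Proof.* Lemma 1 gives $X\le C_0/b$, which proves (12) when $a^2\le bg$.

Otherwise put $\tau=\sqrt{b/g}$, so that $b=g\tau^2<a\tau$. For $t\in W$ with $|t|\le\tau/4$, (4) gives $u\le2a\tau$. Since $\dot{\mathbf w}=\mathbf u\times\mathbf j(t)$ and $w(0)=ab$, we get $w\ge ab/2$ and $\theta\le g/w\le2g/(ab)$. This range contributes at most $1/(a\tau)$.

At $|t|=\tau/4$, the component of $\mathbf u$ along $\mathbf a$ has magnitude at least $a\tau/5$. By the monotonicity bound, the rest of $W$ contributes at most $10C_0/(a\tau)$. This proves (12).

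For (13), put $t=s\sqrt b$. On bounded ranges of $s$,
$$
\frac{\mathbf u(t)}{a\sqrt b}=s\hat{\mathbf a}+o(1),\qquad\mathbf j(t)=\mathbf j+o(1).
$$
Integrating $\dot{\mathbf w}=\mathbf u\times\mathbf j(t)$ gives
$$
\frac{\mathbf w(t)}{ab}=\hat{\mathbf a}\times\Big(\frac{s^2}2\mathbf j_\perp-\hat{\mathbf b}\Big)+o(1).
$$
The leading term has magnitude at least $\sin\varphi\ge\delta$. Therefore
$$
a\sqrt b\;\theta\,dt=\Big(\frac{j_\perp\sin\varphi}{|j_\perp s^2/2-e^{i\varphi}|^2}+o(1)\Big)ds .
$$
By the monotonicity bound, $|s|>S$ contributes $O(1/S)$ to $a\sqrt b\,X$. Finally,
$$
j_\perp\,\mathrm{Im}\int_{-\infty}^\infty\frac{ds}{j_\perp s^2/2-e^{i\varphi}}=\pi\sqrt{2j_\perp}\;\mathrm{Im}\,e^{i(\pi-\varphi)/2}=\pi\sqrt{2j_\perp}\cos\frac\varphi2 .\qquad∎
$$

Formula (13) favours reversals with small acceleration. Counting them leads to $\int a^{-3}\,d^3a$, which diverges logarithmically. The first bound in (12) cuts off this divergence at $a\sim L^{-1/2}$.

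**Theorem 3.** *Under (H1)–(H3), as $K\to\infty$,*
$$
P(\theta_\Delta>K)\sim\frac{2\pi^6Q}{\Delta^3}\,\frac{\ln K}{K^4}. \tag{14}
$$

*Proof.* Put $L=\Delta K$ and fix $0<\epsilon<1/(6C_0)$.

*Step 1: the relevant marks.* Let $A(\lambda)$ be the set of marks for which the right side of (12) is at least $\lambda$. On this set
$$
b\le r=\min\{C_1/\lambda,\ C_1^2g/(a\lambda)^2\},
$$
and the weight in (6) is at most $(a+rg/a)p$. Using the first bound on $r$, the region $a\le\lambda^{-1/2}$ contributes $O(\lambda^{-4})$ to (6). For $a\ge\lambda^{-1/2}$, use the second bound and integrate over $b$. The remaining density in $(\mathbf a,\mathbf j,\varphi)$ is at most
$$
C\lambda^{-4}a^{-3}(1+a)^{-1}(1+j)^{-4}. \tag{15}
$$

Call a mark *typical* if it is $\delta$-generic and
$$
L^{-1/2}\ln L\le a\le1/\ln L .
$$
Let $N_0$ count the wells with mark in $A(\epsilon L)$ that are not typical or have centre outside $I^-$. By (15), the excluded values of $a$ contribute $O(L^{-4}\ln\ln L)$ to its mean. Centres outside $I^-$ contribute $O(hL^{-4}\ln L)$. The non-generic marks occupy a fraction of the measure (15) that vanishes with $\delta$. Hence
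$$
\lim_{\delta\to0}\limsup_{L\to\infty}\frac{L^4}{\ln L}\langle N_0\rangle=0 . \tag{16}
$$

*Step 2: distant wells.* A well with $X\ge\ell$ has $b<1/\ell$ and, by (12), $a\le C\sqrt{M/b}/\ell$. By (4), $u\le3b$ for $|t|\le\ell b^{3/2}/(CM)$. The integral of $u^{-2.9}$ over this range is at least $\ell^{2.4}/(CM)$.

Any other well contributes at least $\ell^{1.9}/(CM)$, as in Lemma 3. If the two centres are more than $h$ apart, then $V\ge\ell^{4.3}/(CM^2)$. By (7), this has probability $O(L^{-4.2})$. We discard this event and $G_L^c$. By Hölder's inequality, doing so changes mean counts by $o(L^{-4})$.

*Step 3: nearby wells.* A typical mark in $A(\epsilon L)$ satisfies
$$
b/a^2=O((\ln L)^{-4}),\qquad a\sqrt b=O(1/L)=o(1/\ell).
$$
By (4) and (5), a critical point in $I^-$ with such a mark is the centre of a well to which (13) applies.

Suppose that another centre lies at $|t_1|\le h$ and has speed $b_1\le C_1/(\epsilon L)$. By (5), $|t_1|\ge a/(4g)$. Projecting Taylor's formula onto $\mathbf a^\perp$ gives
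$$
j_\perp t_1^2/2\le b+b_1+M|t_1|^3 .
$$
Thus $j_\perp\le C/(La^2)+2Mh\to0$, contradicting $j_\perp\ge\delta$. So no such centre exists, and by (12) every other well within distance $h$ has $X<\epsilon L$.

*Step 4: reduction to a count.* Let $N_\pm$ count the critical points in $I^-$ with typical mark and $X_*>(1\pm3C_0\epsilon)L$. For large $L$ their marks lie in $A(\epsilon L)$.

Suppose that $\int_I\theta\,dt>L$. The times outside the wells contribute $o(L)$ by (3), and so do the $O(1/h)$ wells with $X<\ell$. Hence some well has $X\ge\ell$. By Step 2 there are then at most $C_0$ wells, and those with $X<\epsilon L$ contribute at most $C_0\epsilon L$.

Some well therefore has $X\ge\epsilon L$. If $N_0=0$, Steps 2 and 3 show that it is the only one, and so it has $X>(1-2C_0\epsilon)L$. Conversely, the same steps show that $N_+\le1$, and that a point counted by $N_+$ has $X>L$. Consequently
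$$
N_+\le1_{\{\theta_\Delta>K\}}\le N_-+N_0 . \tag{17}
$$

*Step 5: the amplitude.* The condition $X_*>L$ means
$$
b<b_*=\frac{2\pi^2j_\perp\cos^2(\varphi/2)}{a^2L^2}.
$$
This region of $\mathbf a^\perp$ has area
$$
\int_0^\pi b_*^2\,d\varphi=\frac{3\pi^5}2\,\frac{j_\perp^2}{a^4L^4}.
$$
On the marks counted by $N_\pm$, the weight in (6) is $a\,[p(\mathbf 0,\mathbf 0,\mathbf j)+o(1)]$, uniformly. The integral of $j_\perp^2$ over the directions of $\mathbf a$ is $8\pi j^2/3$. The integral of $da/a$ over the typical range is $(\frac12+o(1))\ln L$.

Monotone convergence removes the genericity restrictions as $\delta\to0$. So, letting $L\to\infty$ and then $\delta\to0$,
$$
\frac{L^4}{\ln L}\langle N_\pm\rangle\longrightarrow\frac{\Delta\cdot\frac{3\pi^5}2\cdot\frac{8\pi}3\cdot\frac12\,Q}{(1\pm3C_0\epsilon)^4}=\frac{2\pi^6Q\Delta}{(1\pm3C_0\epsilon)^4}.
$$
Combine this with (16) and (17), and let $\epsilon\to0$. ∎

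The same counts determine the joint law of the extremes.

**Theorem 4.** *Assume (H1)–(H3) and let $K\to\infty$.*

*(a) Conditionally on $\kappa_\Delta>K$,*
$$
\Big(\frac{\kappa_\Delta}K,\ \frac{\Delta\,\theta_\Delta^2}{\kappa_\Delta}\Big)\longrightarrow\Big(\Pi,\ \frac{\pi^2j_\perp}{a^2}\cos^2\frac\varphi2\Big)\quad\text{in law}.
$$
*Here $\Pi$, $\varphi$ and $(\mathbf a,\mathbf j)$ are independent, $P(\Pi>x)=x^{-2}$ for $x\ge1$, $\varphi$ is uniform on $[0,\pi]$, and $(\mathbf a,\mathbf j)$ has density $a\,p(\mathbf 0,\mathbf a,\mathbf j)/J$.*

*(b) Conditionally on $\theta_\Delta>K$, the ratio $\ln\kappa_\Delta/\ln\theta_\Delta$ converges in law to the uniform distribution on $[1,2]$.*

*Proof.* (a) Use the proof of Proposition 1 with $f=1/r$. Up to a conditional probability that vanishes with $\delta$, there is a single well, with centre in $I^-$ and mark in $B_\delta$. By (6), its rescaled mark $(L\mathbf b,\mathbf a,\mathbf j)$ has limiting density proportional to $a\,p(\mathbf 0,\mathbf a,\mathbf j)$ on $Lb<2$. We may therefore also assume that the mark is $\delta$-generic.

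By (5), Lemma 4 applies to $W=[-h,h]$, and $X_*$ is of order $L^{1/2}$. By Lemma 3, $u>L^{-1/4}$ on the rest of $I$, except with probability $O(L^{-2.3})=o(L^{-2})$. That part contributes $O(L^{1/4}/h)$ to the torsion integral. Hence $\Delta\theta_\Delta=(1+o(1))X_*$ and $\Delta\kappa_\Delta=(2+o(1))/b$. This proves the claim, with $\Pi$ the limit of $2/(Lb)$.

(b) Use the proof of Theorem 3. The dominant well has $Lb\to0$ and contributes $(2+o(1))/b$ to the curvature integral, by (9). By (3) and Steps 2 and 3, everything else contributes $O(L)$.

Step 5, restricted to subranges of $a$ and $b/b_*$, shows that $\ln(b/b_*)$ is bounded in probability and that $\ln a/\ln L$ is asymptotically uniform on $[-\frac12,0]$. Up to terms bounded in probability, $\ln\kappa_\Delta=2\ln(aL)$ and $\ln\theta_\Delta=\ln L$. The claim follows. ∎

Under either conditioning, $\theta_\Delta/\kappa_\Delta\to0$ in probability, whereas helices of a fixed shape have $\theta\propto\kappa$. In the logarithmic plane, the extremes of $\kappa_\Delta$ follow a ridge of slope $1/2$. The slope 1 reported in [3] concerns time-averaged logarithms, which are different observables.

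Finally, the two exponents do not need the two-time hypothesis.

**Corollary.** *Under (H1) and (H2) alone, with $J,Q>0$,*
$$
P(\kappa_\Delta>K)=K^{-2+o(1)},\qquad P(\theta_\Delta>K)=K^{-4+o(1)} .
$$

*Proof.* Hypothesis (H3) was used only in (7), to exclude distant wells. On $G_L$, an integral exceeding $L$ requires a well contributing at least $Lh/C$. By (6) and Step 1, this has probability $O((Lh)^{-2})$ for the curvature and $O((Lh)^{-4}\ln L)$ for the torsion.

Conversely, in either proof, any well counted by $N_+$ makes the integral exceed $L$, and $N_+\le C/h$ on $G_L$. The probability is thus at least $h\langle N_+1_{G_L}\rangle/C$. Since $h=L^{-c}$ with $c$ arbitrarily small, the exponents follow. ∎

## 4. Conclusions

We have obtained the exact tails of the time-filtered curvature and torsion, and the joint laws of their extremes. Filtering raises the exponent of the exceedance probability from $3/2$ to $2$ for the curvature. For the torsion it raises the exponent from $2$ to $4$, with a logarithmic factor. This agrees qualitatively with the unequal effect of filtering seen in [5]. Both tails remain governed by reversals, and intermittency enters only through $J$ and $Q$. A cutoff at a single time does not remove the algebraic curvature tail, while integration in arc length does.

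The results are asymptotic at fixed Reynolds number and window length, and (14) may be approached only logarithmically. We have not tested them against trajectory data. For three-dimensional Navier–Stokes flow, (H1) is an assumption, and so are (H2) and (H3) unless a random sweeping is added. Beyond the knee in Theorem 2 we have shown only that the decay is faster than any power. Its precise form, where vortex filaments may play a role, remains open.
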